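\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Limits for eigenvalue branches]{Limits for eigenvalue branches:
warped product degenerations with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Fix closed manifolds $M$ and $N$ of dimensions $d\ge1$ and $d+1$, put $I=[-1,1]$, and fix an embedding of $3I\times M$ in $N$. Write $K=N\setminus(I\times M)$ and $N^0=N\setminus(\{0\}\times M)$. This paper concerns real-analytic families of metrics $g(\ep)$ on $N$, $0<\ep\le\ep_0$, such that $\partial_\ep g/g$ is uniformly bounded over $K$ and
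\begin{equation}\label{Metric}
 g(\ep)|_{3I\times M}=\rho(\ep,t)^{2a}\,dt^2+\rho(\ep,t)^{2b}\,h .
\end{equation}
The exponents $a,b$ are real, $h$ is a metric on $M$, and $\rho$ is smooth, positive, and positively homogeneous of degree one on $\mathbb R^2\setminus\{0\}$. The metrics converge locally uniformly on $N^0$ to a continuous metric $g(0)$, which is complete exactly when $a\le-1$.

We call $\varrho(s)=\rho(1,s)$ the \emph{profile}. It is \emph{unimodal} if, for some $s_0$, it is nonincreasing on $(-\infty,s_0]$ and nondecreasing on $[s_0,\infty)$. Convex profiles are unimodal. In general a unimodal profile may have flat pieces and infinitely many critical values.

\begin{eg}\label{Example}
Take $\rho=(\ep^2+t^2)^{1/2}$. With $d=1$, the exponents $(a,b)=(-1,1)$ describe the collar of a shrinking geodesic on a hyperbolic surface. In any dimension, $(-1,0)$ stretches a cylinder (the adiabatic case), $(0,1)$ produces two cones, and $(0,b)$ with $b>1$ produces two horns.
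\end{eg}

For $\ep>0$ the spectrum of $\Delta_{g(\ep)}$ consists of real-analytic branches \cite[Chapter VII]{Kat}. Our main result controls these branches for every pair of exponents.

\begin{thm}[Main Theorem]\label{Main}
Let $(a,b)\in\mathbb R^2$. If $b>\max\{a+1,0\}$, assume that the profile is unimodal. Then every eigenvalue branch $\lambda(\ep)$ has a finite limit as $\ep\to0^+$. More precisely, there is a constant $C$, depending on the branch, such that
\[
 \log(1+\lambda(\ep))+\frac{C}{|\log\ep|}
\]
is a nondecreasing function of $\ep$ for small $\ep$.
\end{thm}

Finiteness of the limit is due to S.~Wolpert \cite{Wlp} for hyperbolic surfaces. The closest earlier work is that of C.~Judge \cite{JdgII}, who studied the families (\ref{Metric}) assuming that $\rho$ is strictly convex along nonradial lines and that $\partial_\ep\rho\ge0$. He proved convergence for $a<-1$ and at the single point $(a,b)=(-1,1/d)$. For $a=-1$ and $b<0$ he proved boundedness, and he left the adiabatic case for future work. Theorem \ref{Main} adds the rest of the line $a=-1$ and the whole incomplete half-plane $a>-1$. It also removes the hypothesis on $\partial_\ep\rho$, and it either removes convexity or weakens it to unimodality. (Taking $I=[-1,1]$ loses nothing, as one may rescale $(\ep,t)$, $g$ and $h$ by constants.)

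When $g(0)$ is complete we can also say what the limits are. Put $c_\pm=\rho(0,\pm1)$, and consider the operator
\begin{equation}\label{Model}
 L=-\varrho^{-a-bd}\,\partial_s\,\varrho^{bd-a}\,\partial_s
 \qquad\text{on } L^2(\mathbb R,\varrho^{a+bd}ds).
\end{equation}

\begin{thm}\label{Limits}
In the setting of Theorem \ref{Main}, let $a\le-1$. Suppose that the limit $\lambda_0$ of a branch is not an $L^2$-eigenvalue of $\Delta_{g(0)}$.
\begin{enumerate}
\item If $b=0$, then $\lambda_0$ is an eigenvalue of $\Delta_h$.
\item If $b\ne0$ and $a<-1$, then $\lambda_0=0$.
\item If $b\ne0$ and $a=-1$, then $\lambda_0$ is one of the two numbers $(bd\,c_\pm/2)^2$ or an eigenvalue of $L$.
\end{enumerate}
\end{thm}

By contrast, for $a=-1$ and $b>0$ the spectra of $\Delta_{g(\ep)}$ accumulate at every point of a half-line \cite{JdgI}.

Branches may cross one another, so neither theorem follows from results on ordered eigenvalues. As in \cite{Wlp} and \cite{JdgII}, we bound $\partial_\ep\lambda$ from below, obtain an a priori power bound on $\lambda$, and then bootstrap. Hillairet and Judge \cite{HlrJdg} used the same plan for a shrinking slit in a plane domain. We also borrow an idea of Hillairet \cite{Hlr} (see also Haller \cite{Hal}): monotonicity of a rescaled branch forces part of the energy to vanish along a sequence.

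Two features of the argument allow the extension. First, a scaling identity of virial type replaces the weight $\partial_\ep\rho/\rho$ in the variational formula by the constants $a+1$ and $b$. Second, we do not exclude scarring one critical level at a time. We bound the mass of a scar by an \emph{integrable} function of the rescaled eigenvalue, and then use that eigenvalue as the variable of integration. For other estimates at degenerate critical levels, see Christianson \cite{Chr}.

The scaling identity is derived in \S\ref{SecPrelim}. In \S\ref{SecMode} we estimate the contribution of each Fourier mode and reduce Theorem \ref{Main} to two growth bounds. These are proved in \S\ref{SecFirst} and \S\ref{SecSecond}. Theorem \ref{Limits} is proved in \S\ref{SecLimits}, and the estimate on scars is in Appendix \ref{AppScar}. Unimodality enters only in \S\ref{SecFirst}; we do not know whether it can be dropped there.

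\section{Eigenvalue variation on the collar}\label{SecPrelim}

Let $(\psi,\lambda)$ be a real eigenbranch with $\int_N\psi^2dV=1$, and set
\[
 \alpha=a+1,\qquad \alpha^+=\max\{\alpha,0\},\qquad n=bd,\qquad \Lambda=\lambda+1,\qquad s=t/\ep .
\]
A dot denotes $\partial_\ep$, and on the collar a prime denotes $\partial_t$. Integrals over intervals are taken with respect to $dt$ unless another measure is shown. We take $\ep$ small, and $c,C$ denote positive constants that are independent of $\ep$ and of the Fourier mode. The \emph{mass} and \emph{energy} of a region are the integrals over it of $\psi^2$ and $|\nabla\psi|^2$.

We start from the standard formula (see \cite[\S2]{JdgII})
\begin{equation}\label{Hadamard}
 \dot\lambda=-\int_N\dot g(\nabla\psi,\nabla\psi)\,dV
 +\frac12\int_N(\operatorname{tr}_g\dot g)\,(|\nabla\psi|^2-\lambda\psi^2)\,dV .
\end{equation}
Homogeneity gives $\rho\asymp\ep+|t|$, $\rho'=O(1)$, $\rho''=O(1/\rho)$, and
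\begin{equation}\label{Nu}
 \nu:=\frac{\ep\dot\rho}{\rho}=1-\frac{t\rho'}{\rho}=O\!\left(\frac\ep\rho\right).
\end{equation}

On the collar write $\psi=\sum u_j(t)\phi_j$, where the $\phi_j$ are a real orthonormal basis with $\Delta_h\phi_j=\mu_j\phi_j$. Each \emph{mode} $u=u_j$, with $\mu=\mu_j$, solves
\begin{equation}\label{ODE}
 (\rho^{n-a}u')'=\rho^{a+n}(\mu\rho^{-2b}-\lambda)\,u .
\end{equation}
It is a \emph{zero mode} if $\mu=0$. Its densities of radial energy, fibre energy and mass, and its flux, are
\[
 \sT=\rho^{n-a}(u')^2,\qquad \sP=\mu\rho^{-2b}\sM,\qquad
 \sM=\rho^{a+n}u^2,\qquad \sF=\rho^{n-a}uu' .
\]
We also put
\[
 \sH=2\sT-\sF',\qquad \sW=2a\sT+2b\sP-(a+n)\sF' .
\]
Differentiation and (\ref{ODE}) give
\begin{equation}\label{Derivs}
 \sF'=\sT+\sP-\lambda\sM,\qquad \sH=\sT-\sP+\lambda\sM,\qquad \sH'=\frac{\rho'}{\rho}\,\sW .
\end{equation}
In particular $|\sW|\le C(\sT+\sP+\lambda\sM)$. For $\xi\in C_0^\infty(-3,3)$ we have
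\begin{equation}\label{Parts}
 \int\xi\,(\sT+\sP-\lambda\sM)=-\int\xi'\sF,
 \qquad\text{and}\qquad
 \rho^{-1}|\sF|\le\rho^{-\alpha}\sqrt{\sT\sM}.
\end{equation}
We use the same letters for the sums of the densities over a set of modes. All of these relations hold for such sums, the last one by Cauchy--Schwarz.

\begin{lem}[Scaling Identity]\label{Scaling}
We have
\begin{equation}\label{Pointwise}
 \nu\sW=2\alpha\sT+2b\sP-\big(t\sH+(\alpha+n)\sF\big)' .
\end{equation}
Consequently, for $\chi\in C_0^\infty(-3,3)$,
\begin{equation}\label{Integrated}
 \int\chi\nu\sW=2\int(\alpha\chi+t\chi')\,\sT+2b\int\chi\sP
 +\int\big((t\chi')'+(\alpha+n)\chi'\big)\sF .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{Nu}) and (\ref{Derivs}), $\nu\sW=\sW-t\sH'=\sW+\sH-(t\sH)'$. This is (\ref{Pointwise}). Multiply by $\chi$, integrate by parts, substitute $\sH=2\sT-\sF'$, and integrate by parts once more.
\end{proof}

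Fix a smooth $\eta:N\to[0,1]$ that vanishes on $I\times M$, equals $1$ outside $2I\times M$, and is a nondecreasing function of $|t|$ on the collar. Set $\chi_0=1-\eta^4$ and
\[
 G_j=\int\chi_0\,\nu\,\sW_j,\qquad \cE_j=\int_{2I}(\sT_j+\sP_j+\Lambda\sM_j).
\]
Note that $\sum\cE_j\le2\Lambda$.

\begin{prop}\label{Variation}
We have
\begin{equation}\label{Var}
 -\ep\dot\lambda=\sum_jG_j+O\Big(\ep\int_N\eta^4(|\nabla\psi|^2+\lambda\psi^2)\,dV\Big).
\end{equation}
The error is $O(\ep\Lambda)$. With sums taken over any set of modes,
\begin{equation}\label{Upper}
 \sum G_j\le2\alpha\int\chi_0\sT+2b\int\chi_0\sP+C\int_{2I}\eta^2|\sF| ,
\end{equation}
and the last term is $O(\sqrt\Lambda)$.
\end{prop}

\begin{proof}
On the collar $\ep\dot g=2\nu(a\rho^{2a}dt^2+b\rho^{2b}h)$. Insert $1=\chi_0+\eta^4$ in (\ref{Hadamard}) and use the bound on $\dot g/g$ over $K$ to get (\ref{Var}). Since $t\chi_0'\le0$ and $|\chi_0'|+|\chi_0''|\le C\eta^2$, formula (\ref{Integrated}) gives (\ref{Upper}). The last assertion follows from (\ref{Parts}).
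\end{proof}

\begin{lem}\label{Gronwall}
If $\gamma>0$ and $-\ep\dot\lambda\le2\gamma\Lambda+C\sqrt\Lambda+C\ep^c\Lambda$, then $\ep^{2\gamma}\Lambda$ has a finite limit.
\end{lem}

\begin{proof}
The function $Z=1+\ep^{2\gamma}\Lambda$ satisfies $\dot Z\ge-C\ep^{c'-1}Z$ with $c'=\min\{c,\gamma\}$. Hence $\log Z+C'\ep^{c'}$ is nonnegative and nondecreasing for a suitable $C'$.
\end{proof}

Twice we will use the coordinate $x=\int_0^s\varrho^{a-n}ds$. In this coordinate (\ref{ODE}) reads
\begin{equation}\label{ODEx}
 u_{xx}=\ep^{2\alpha}\varrho^{2n}(\mu\rho^{-2b}-\lambda)\,u ,
\end{equation}
and the densities become
\begin{equation}\label{Densx}
 \sT\,dt=\ep^{n-\alpha}u_x^2\,dx,\qquad
 \sM\,dt=\ep^{n+\alpha}\varrho^{2n}u^2\,dx,\qquad
 \sF=\ep^{n-\alpha}uu_x .
\end{equation}

\section{Bounds for a single mode}\label{SecMode}

In this section we drop the index $j$. No condition is placed on the profile.

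\begin{thm}\label{Mode}
The following bounds are uniform in the mode.
\begin{enumerate}
\item[(a)] If $b>0$, $b\ge\alpha$ and $\mu>0$, then $|G|\le C(\ep^{2b}\Lambda)^c\,\cE$.
\item[(b)] If $\alpha\le0$ and $b\mu\le0$, then $G\le C|\log\ep|^{-2}\,\cE$.
\item[(c)] If $\alpha>0$, and either $\mu=0$ or $b<\alpha$, then $G\le C|\log(\ep^{2\alpha}\Lambda)|^{-2}\,\cE$ whenever $\ep^{2\alpha}\Lambda$ is sufficiently small.
\end{enumerate}
\end{thm}

These three cases cover every mode for every $(a,b)$. Before proving them we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Theorem \ref{First} below gives $\ep^{2b}\Lambda=O(\ep^c)$ when $b>\alpha^+$. Theorem \ref{Second} gives $\ep^{2\alpha}\Lambda=O(\ep^c)$ when $\alpha>0$, which includes the case $b=\alpha$ of (a). Thus $G_j\le C|\log\ep|^{-2}\cE_j$ for all $j$. By (\ref{Var}),
\[
 \frac{d}{d\ep}\log\Lambda\ \ge\ -\frac{C}{\ep|\log\ep|^2}\ =\ -\frac{d}{d\ep}\,\frac{C}{|\log\ep|}.
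\]
So $\log\Lambda+C/|\log\ep|$ is nondecreasing. It is also nonnegative, and therefore has a finite limit at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mode}(a)]
This is a weighted form of an argument in \cite[\S7]{JdgII}. Let $\mu_+$ be the least positive eigenvalue of $\Delta_h$, and let $\sigma=(\ep/\rho)^\theta$ with $0<\theta\le1$. Since $b\ge\alpha$ and $\mu\ge\mu_+$, we have $\rho^{-2\alpha}\sM\le C\sP$. Hence $|\sigma'\sF|\le C\theta\sigma(\sT+\sP)$, with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le1/2$. Then (\ref{Parts}) with $\xi=\chi_0\sigma$ gives
\[
 \frac12\int\chi_0\sigma(\sT+\sP)\le\Lambda\int\chi_0\sigma\sM+C\ep^\theta\cE .
\]
Where $\mu_+\rho^{-2b}\ge4\Lambda$ we have $\Lambda\sM\le\sP/4$. Elsewhere $\sigma\le C(\ep^{2b}\Lambda)^{\theta/2b}$. It follows that
\[
 \int\chi_0\sigma(\sT+\sP+\Lambda\sM)\le C(\ep^{2b}\Lambda)^{\theta/2b}\cE .
\]
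Since $|\nu|\le C\sigma$, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mode}(b)]
Let $\chi(t)=\chi_1(\log|t|/\log\ep)$, where $\chi_1$ is smooth and nondecreasing, vanishes on $(-\infty,1/3]$, and equals $1$ on $[2/3,\infty)$. By (\ref{Nu}),
\[
 G=\int\chi\nu\sW+O(\ep^{1/3}\cE).
\]
The terms in $\sT$ and $\sP$ in (\ref{Integrated}) are nonpositive. The coefficient of $\sF$ is $O(1/\rho)$ and is supported in $|t|\le\ep^{1/3}$. If $\alpha<0$, then by (\ref{Parts}) the term in $\sF$ is $O(\ep^{|\alpha|/3}\cE)$, and we are done.

If $\alpha=0$ we complete a square. For $|t|\ge\ep$ put
\[
 Y=\frac{\rho^2\sM}{t},\qquad
 \widetilde\sT=\rho^{n+1}\Big(u'+\frac{nu}{2t}\Big)^2=\sT+\frac{n\sF}{t}+\frac{n^2Y}{4t}.
\]
Then $|Y|\asymp|t|\sM$, and (\ref{Nu}) gives
\begin{equation}\label{Yprime}
 Y'=\frac{2\sF+nY}{t}+O\Big(\frac{\ep\sM}{|t|}\Big).
\end{equation}
Thus $2\sT+n\sF/t=2\widetilde\sT-\frac n2Y'+O(\ep\sM/|t|)$. Substitute this into (\ref{Integrated}) and integrate $Y'$ by parts. For any cutoff $\chi$ that is constant on $|t|\le\ep$, and with $\xi=-t\chi'$, we obtain
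\begin{equation}\label{Square}
 \int\chi\nu\sW=-2\int\xi\widetilde\sT+2b\int\chi\sP
 +O\Big(\int\big(|t\xi'|+\ep|\xi/t|\big)(\sT+\sM)\Big).
\end{equation}
For our choice of $\chi$ we have $\xi\ge0$, $t\xi'=O(|\log\ep|^{-2})$ and $\ep\xi/t=O(\ep^{1/3})$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mode}(c)]
Put $E=\ep^{2\alpha}\Lambda$ and $\ell=E^{-1/2\alpha}$. Thus $\ell$ is large and $\ell\le1/\ep$. Regard $u$ as a function of $s$, and let $dv=\varrho^{2n}dx=\varrho^{a+n}ds$. We may assume that $u\not\equiv0$, and we scale $u$ so that $\cE=\ep^{n-\alpha}$. By (\ref{Densx}),
\begin{equation}\label{Normal}
 \int_{|s|\le\ell}u_x^2\,dx+E\int_{|s|\le\ell}u^2\,dv\le1 .
\end{equation}
Let $T(S)$, $P(S)$, $Q(S)$ be the integrals of $\sT$, $\sP$, $\lambda\sM$ over $|t|\le S\ep$, divided by $\cE$. Integrate (\ref{Pointwise}) over this interval, use $-\sH\le\sP$ at its endpoints, and use (\ref{Nu}) outside it. This gives
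\begin{equation}\label{Sharp}
 G/\cE\le2\alpha T+2bP+S\,\frac{dP}{dS}-(\alpha+n)\,[uu_x]_{-S}^S+\frac CS,
\end{equation}
where $[uu_x]_{-S}^S=T+P-Q$ by (\ref{Derivs}).

\emph{Choice of $S$.} If $\mu=0$, then $P=0$ and we set $\gamma=1$. If $\mu>0$, set $\gamma=\alpha+n-2b$ when $n\ge-\alpha$, and $\gamma=-2b$ when $n<-\alpha$. Then $\gamma>0$. Indeed, if $0\le b<\alpha$ then $\gamma\ge\alpha-b$, and if $b<0$ then $\gamma\ge-2b$.

Let $S_0=(\log\ell)^k$, where $k$ is a large constant. Integrating the derivative of $S^{-\gamma}P$ over $[S_0,S_0^2]$ and using $0\le P\le1$, we find $S$ in this interval with
\[
 S\,\frac{dP}{dS}-\gamma P\le\frac{\gamma}{S_0^\gamma-1}.
\]
For this $S$, and $k$ large enough, (\ref{Sharp}) becomes
\begin{equation}\label{TwoCases}
 G/\cE\le\frac{C}{(\log\ell)^2}+
 \begin{cases}
 (\alpha-n)T+(\alpha+n)Q,& n\ge-\alpha,\\[2pt]
 2\alpha T+|\alpha+n|\,[uu_x]_{-S}^S,& n<-\alpha.
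 \end{cases}
\end{equation}
It remains to bound $Q$ when $n>-\alpha$, to bound $T$ when $n<\alpha$, and to bound the bracket from above when $n<-\alpha$. Note that the $dx$- and $dv$-measures of $[-S,S]$ are at most a power of $\log\ell$. Note also that, by (\ref{Normal}), there are points $s_\pm\in\pm[\ell/2,\ell]$ with $u(s_\pm)^2\le C\ell^{\alpha-n}$.

\emph{The term $Q$.} Let $n>-\alpha$. The $dx$-measure of $[-\ell,\ell]$ is at most $C\ell^{\max\{\alpha-n,0\}}\log\ell$. By (\ref{Normal}) and the bound on $u(s_+)$, so is $u^2$ on this interval. Since $E=\ell^{-2\alpha}$ and $\alpha-n<2\alpha$, we get $Q\le C\ell^{-c}$.

\emph{The term $T$.} Let $n<\alpha$. By (\ref{ODEx}), and because $|u|_x$ jumps upward at each zero of $u$, the function $|u|_x+E\int_0^s|u|\,dv$ is nondecreasing. Let $|s|\le\ell/4$. Compare the value of this function at $s$ with its $dx$-average over $[s,s_+]$. The $dx$-measure of that interval is at least $c\ell^{\alpha-n}$, so
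\begin{equation}\label{Flux}
 |u|_x(s)\le C\ell^{(n-\alpha)/2}+E\int_s^\ell|u|\,dv\le C\sqrt{E\,v[s,\ell]} .
\end{equation}
The last step uses (\ref{Normal}) and $E\,v[\ell/2,\ell]\asymp\ell^{n-\alpha}$. In the same way, $-|u|_x(s)\le C\sqrt{E\,v[-\ell,s]}$. Hence
\[
 u_x(s)^2\le CE\,v[-\ell,\ell]\le C\ell^{-2\alpha+\max\{\alpha+n,0\}}\log\ell .
\]
Since $\alpha+n<2\alpha$, we get $T\le C\ell^{-c}$.

\emph{The bracket.} Let $n<-\alpha$. Now $v(\mathbb R)$ is finite, so $|u_x|\le C\sqrt E$ on $[-S,S]$. By (\ref{Normal}), $|u|\le CE^{-1/2}$ at some point of $[-1,1]$. The same bound therefore holds on all of $[-S,S]$. We have $v\{|s|\ge S\}\le CS^{\alpha+n}$, so (\ref{Flux}) and its mirror image give
\[
 [uu_x]_{-S}^S\le CS^{(\alpha+n)/2}\le C(\log\ell)^{-2}
\]
if $k$ is large enough. Now (c) follows from (\ref{TwoCases}).
\end{proof}

\section{A bootstrap for thin necks}\label{SecFirst}

\begin{thm}\label{First}
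If $b>\alpha^+$ and the profile is unimodal, then $\ep^{2b}\Lambda=O(\ep^c)$.
\end{thm}

In this section $E=\ep^{2b}\lambda$, and densities without an index are summed over all modes. Proposition \ref{Variation} and Lemma \ref{Gronwall} show that $E$ has a finite limit $E_*$. We compare $\dot E$ with the quantity
\[
 D=\int_{2I}\sT+\int_N\eta^4|\nabla\psi|^2\,dV\ \le\ 2\lambda .
\]

\begin{proof}[Proof of Theorem \ref{First}]
Suppose that $E_*>0$. By Lemmas \ref{Monotone} and \ref{Period} below, $\dot E>0$ and $\Phi(E)\dot E\ge c/\ep$ on some interval $(0,\ep_1]$, where $\Phi$ is locally integrable. Then
\[
 \infty>\int_{E_*}^{E(\ep_1)}\Phi(E)\,dE\ge c\int_0^{\ep_1}\frac{d\ep}{\ep}=\infty .
\]
This contradiction shows that $E_*=0$.

By Theorem \ref{Mode}(a), the nonzero modes now contribute $o(\Lambda)$ to (\ref{Var}). By (\ref{Upper}), the zero modes contribute at most $2\alpha^+\lambda+C\sqrt\Lambda$. Lemma \ref{Gronwall} therefore bounds $\ep^{2\gamma}\Lambda$ for any $\gamma$ with $\alpha^+<\gamma<b$.
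\end{proof}

\begin{remk}
Unimodality was used only to exclude $E_*>0$. For an arbitrary profile and $b>\alpha^+$, our arguments therefore show that either $\lambda$ has a finite limit or $\ep^{2b}\lambda$ has a finite positive limit.
\end{remk}

\begin{lem}\label{Monotone}
If $E_*>0$, then $\ep\dot E\ge c\,\ep^{2b}D>0$ for small $\ep$.
\end{lem}

\begin{proof}
Note that $\lambda\to\infty$. Let $m=\int_N\eta^4\psi^2dV$. By (\ref{Parts}), $\int_{2I}\eta^2|\sF|\le C\sqrt{Dm}$. Testing the eigenvalue equation against $\eta^4\psi$ then gives $\lambda m\le D+C\sqrt{Dm}$. Hence $\lambda m\le CD$. It follows that the error in (\ref{Var}) is $O(\ep D)$ and that the last term in (\ref{Upper}) is $O(D/\sqrt\lambda)$.

Since $\lambda=\int\chi_0(\sT+\sP)+\int_N\eta^4|\nabla\psi|^2dV$, we obtain
\[
 2b\lambda+\ep\dot\lambda\ge2(b-\alpha)\int\chi_0\sT+2b\int_N\eta^4|\nabla\psi|^2dV-o(1)\,D\ge cD .
\]
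Finally, if $D=0$ then $m=0$, so $\psi$ vanishes outside $2I\times M$. Then (\ref{ODE}) forces $\psi\equiv0$, which is absurd.
\end{proof}

\begin{lem}\label{Period}
If $E_*>0$, there is a locally integrable $\Phi:\mathbb R\to[1,\infty]$ such that $\Phi(E)\,\ep^{2b}D\ge c$ for small $\ep$.
\end{lem}

\begin{proof}
We first show that if $D/\lambda$ is small, then most of the mass lies at the scale $|t|\lesssim\ep$ and in finitely many modes.

Put $\omega=(t-s_0\ep)\rho'/\rho$. Unimodality gives $\omega\ge0$. By (\ref{Nu}) there is a constant $R$ such that $\omega\ge1/2$ for $|t|\ge R\ep$. Let $\zeta=\chi_0\cdot(t-s_0\ep)$. Using (\ref{Derivs}) in the identity $\int\zeta\sH'=-\int\zeta'\sH$, we find
\[
 2b\int\chi_0\omega\sP=-2\int(a\chi_0\omega+\zeta')\,\sT-\int\big((a+n)\chi_0\omega+\zeta'\big)'\sF .
\]
The coefficient of $\sT$ is bounded, and that of $\sF$ is $O(1/\rho)$. Since $\rho^{-\alpha}\le C\ep^{-b}\le C\sqrt\lambda$, we have
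\[
 \int_{2I}\rho^{-1}|\sF|\le C\sqrt{D\lambda}.
\]
So $\int\chi_0\omega\sP\le C\sqrt{D\lambda}$. Therefore the energy outside $\{|t|\le R\ep\}$ is at most $C\sqrt{D\lambda}$.

Now test the eigenvalue equation against $\xi\psi$, where $\xi$ vanishes on $\{|t|\le R\ep\}$, equals $1$ outside $\{|t|\le2R\ep\}$, and has $|\xi'|\le C/\rho$. We find that the mass outside $\{|t|\le2R\ep\}$ is at most $C\sqrt{D/\lambda}$.

If this mass exceeds $1/4$, then $\ep^{2b}D\ge c$ and any $\Phi\ge1$ will do. So assume that it is at most $1/4$. Put $\bar\mu=8E_*\max_{|s|\le2R}\varrho^{2b}$. If $\mu_j>\bar\mu$, then $\sP_j\ge4\lambda\sM_j$ on $|t|\le2R\ep$. These modes therefore carry mass at most $1/4$ there, and
\begin{equation}\label{Half}
 \sum_{\mu_j\le\bar\mu}\ \int_{|t|\le2R\ep}\sM_j\ge\frac12 .
\end{equation}

Fix $R_1\ge2R+1$ such that $\bar\mu\varrho^{-2b}\le E_*/2$ for $|s|\ge R_1-1$. By (\ref{ODEx}), each mode in (\ref{Half}) solves
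\[
 \hbar^2u_{xx}+Vu=0,\qquad \hbar=\ep^{b-\alpha},\qquad V=\varrho^{2n}(E-\mu_j\varrho^{-2b}).
\]
Since $b,n>0$, the positive part of $V$ is a nondecreasing function of $\varrho$. Hence Lemma \ref{Scar} applies on $|s|\le R_1$, with constants independent of $\ep$. Define
\[
 \Phi(E)=1+\sum_{\mu_j\le\bar\mu}\ \int_{-R_1}^{R_1}\big|E-\mu_j\varrho(s)^{-2b}\big|^{-15/16}ds .
\]
By Tonelli's theorem, $\Phi$ is locally integrable. Lemma \ref{Scar} and (\ref{Densx}) give
\[
 \int_{|t|\le2R\ep}\sM_j\le C\,\Phi(E)\,\ep^{2b}\int_{2I}\sT_j .
\]
Sum over $\mu_j\le\bar\mu$ and use (\ref{Half}).
\end{proof}

\section{A bootstrap for incomplete limits}\label{SecSecond}

\begin{thm}\label{Second}
Let $\alpha>0$. If $b>\alpha$, assume that the profile is unimodal. Then $\ep^{2\alpha}\Lambda=O(\ep^c)$.
\end{thm}

\begin{proof}
Let $\cA$ be the set of all modes if $b\le\alpha$, and the set of zero modes if $b>\alpha$. Sum the densities over $\cA$. In either case $(\alpha-b)\sP\ge0$. By Theorems \ref{First} and \ref{Mode}(a), the modes outside $\cA$ contribute $O(\ep^c\Lambda)$ to (\ref{Var}). So (\ref{Upper}) gives
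\begin{equation}\label{Defect}
 2\alpha\lambda+\ep\dot\lambda\ge2(\alpha-b)\int\chi_0\sP-C\sqrt\Lambda-C\ep^c\Lambda .
\end{equation}
By Lemma \ref{Gronwall}, $E=\ep^{2\alpha}\lambda$ has a finite limit $E_*$.

Suppose that $E_*>0$. Since $E$ converges, there is a sequence $\ep\to0$ along which $\ep\dot E\le o(1)$, that is, $2\alpha\lambda+\ep\dot\lambda\le o(\lambda)$. Along this sequence,
\[
 (\alpha-b)\int_I\sP=o(\lambda),\qquad \sum_{\cA}G_j\ge(2\alpha-o(1))\lambda .
\]
By (\ref{Nu}), the region $|t|\ge R\ep$ contributes at most $C\lambda/R$ to the last sum. For a large fixed $R$ we therefore have
\[
 \int_{|t|\le R\ep}(\sT+\sP+\lambda\sM)\ge c\lambda .
\]
Let $m=\int_{|t|\le2R\ep}\sM$. By (\ref{Parts}), the left side is at most $2\lambda m+C\ep^{-\alpha}\sqrt{\lambda m}$. Since $\ep^{-2\alpha}\le C\lambda$, we conclude that $m\ge c$.

Lemma \ref{BlowUp} below now yields a nonzero square-integrable solution of $LU+z\varrho^{-2b}U=E_*U$, with $z=0$ unless $b=\alpha$. The Liouville substitution
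\begin{equation}\label{Liouville}
 y=\int_0^s\varrho^a\,ds,\qquad w=\varrho^{n/2}U
\end{equation}
turns it into a nonzero solution $w\in L^2(\mathbb R,dy)$ of
\[
 -w_{yy}+\big(\varrho^{-n/2}(\varrho^{n/2})_{yy}+z\varrho^{-2b}\big)w=E_*w .
\]
The potential is $O(\varrho^{-2\alpha})=O(y^{-2})$ at infinity, and so it is integrable. Thus $w$ is asymptotic to a nonzero sinusoid, and is not in $L^2$. This contradiction shows that $E_*=0$.

Theorem \ref{Mode}, together with Theorem \ref{First} if $b>\alpha$, now gives $-\ep\dot\lambda\le o(\Lambda)$. Apply Lemma \ref{Gronwall} with $\gamma=\alpha/2$.
\end{proof}

The next lemma holds for all exponents.

\begin{lem}\label{BlowUp}
Sum the densities over some set of modes. Suppose that, along a sequence $\ep\to0$, we have $\ep^{2\alpha}\lambda\to E_*<\infty$ and $\int_{|t|\le R\ep}\sM\ge c$ for a fixed $R$. Then there are $z\ge0$ and a nonzero $U\in L^2(\varrho^{a+n}ds)$ with
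\[
 LU+z\varrho^{-2b}U=E_*U .
\]
If $\ep^{2\alpha}\int_I\sP\to0$, then one can take $z=0$.
\end{lem}

\begin{proof}
Put $\theta=\ep+\ep^{2\alpha}\int_I\sP$, which is bounded, and $m_j=\int_{|t|\le R\ep}\sM_j$. The numbers
\[
 \int_I\big(\sM_j+\ep^{2\alpha}\sT_j+\theta^{-1}\ep^{2\alpha}\sP_j\big)
\]
have a bounded sum, whereas $\sum m_j\ge c$. So for each $\ep$ there is a $j$ with $m_j>0$ for which the displayed number is at most $Cm_j$.

Set $U_\ep(s)=(\ep^{\alpha+n}/m_j)^{1/2}u_j(\ep s)$ and $z_\ep=\mu_j\ep^{2\alpha-2b}$. Then $LU_\ep+z_\ep\varrho^{-2b}U_\ep=\ep^{2\alpha}\lambda U_\ep$. Moreover $z_\ep\le C\theta$, and
\[
 \int_{|s|\le R}U_\ep^2\varrho^{a+n}ds=1,\qquad
 \int_{|s|\le1/\ep}\big(U_\ep^2\varrho^{a+n}+(\partial_sU_\ep)^2\varrho^{n-a}\big)ds\le C .
\]
Along a subsequence, $z_\ep$ converges and $U_\ep$ converges locally uniformly. The limits have the required properties.
\end{proof}

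\section{The limits in the complete case}\label{SecLimits}

Here $\alpha\le0$, and $\Delta_{g(0)}$ is the operator associated with the Dirichlet form on $H^1(N^0,g(0))$. By completeness, compactly supported functions are dense in this space.

\begin{proof}[Proof of Theorem \ref{Limits}]
Any weak limit of $\psi$ in $H^1_{\rm loc}(N^0)$ belongs to $H^1(N^0,g(0))$ and solves the eigenvalue equation with eigenvalue $\lambda_0$. By hypothesis it vanishes. By Rellich's theorem, the mass of each compact subset of $N^0$ tends to zero. By (\ref{Parts}), so does the energy of $\{1/2\le|t|\le2\}$.

Let $\cA$ be the set of all modes if $b\le0$, and the set of zero modes if $b>0$. Sum the densities over $\cA$, so that $b\sP\le0$. The modes outside $\cA$ contribute $O(\ep^c)$ to (\ref{Var}), by Theorem \ref{Mode}(a). They satisfy $\sM_j\le C\rho^{2b}\sP_j$, so their mass in $|t|\le\delta$ is $O((\ep+\delta)^{2b})$. Therefore
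\begin{equation}\label{Escape}
 \int_I\sM\to1,\qquad \ep\dot\lambda=-\int\chi_0\nu\sW+O(\ep^c).
\end{equation}

Because $\lambda$ converges and $1/(\ep|\log\ep|)$ is not integrable at $0$, there is a sequence $\ep\to0$ along which $|\log\ep|\,\ep\dot\lambda\le o(1)$. We restrict to this sequence. Then (\ref{Upper}) gives
\begin{equation}\label{Vanish}
 |\alpha|\int\chi_0\sT+|b|\int\chi_0\sP\to0 .
\end{equation}

If $\alpha<0$ and $b\ne0$, then (\ref{Vanish}) and (\ref{Parts}) give $\lambda\int\chi_0\sM\to0$. Hence $\lambda_0=0$, which is (2).

Next let $b=0$, so that $\sP_j=\mu_j\sM_j$. Applying (\ref{Parts}) to each mode gives
\[
 \sum_j|\mu_j-\lambda|\int\chi_0\sM_j\le\int\chi_0\sT+o(1).
\]
So (1) follows once we know that $\int\chi_0\sT\to0$. For $\alpha<0$ this is contained in (\ref{Vanish}).

It remains to treat $\alpha=0$. Suppose first that $\int_{|t|\le R\ep}\sM$ does not tend to zero for some $R$. If $b\neq0$, then (\ref{Vanish}) and Lemma \ref{BlowUp} show that $\lambda_0$ is an eigenvalue of $L$, in agreement with (3). If $b=0$, the lemma produces an $L^2$-eigenfunction of $L=-\partial_y^2$ on $\mathbb R$, which is impossible.

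We may therefore assume that $\int_{|t|\le R\ep}\sM\to0$ for every $R$. By (\ref{Parts}) the same holds for $\sT+\sP$. Choose an even cutoff $\kappa$ with $0\le\kappa\le1$ and $|t\kappa'|\le C$ that is supported in $\ep\le|t|\le1$ and equals $1$ on $2\ep\le|t|\le1/2$. Then
\begin{equation}\label{Ends}
 \int_{2I}\big((\ep/\rho)^{1/2}+|t\kappa'|\big)(\sT+\sP+\sM)\to0 .
\end{equation}
Put
\[
 \tau=\int_0^1\kappa(r)\frac{dr}{r}\sim|\log\ep|,\qquad
 \chi(t)=\frac1\tau\int_{|t|}^\infty\kappa(r)\frac{dr}{r}.
\]
Then $-t\chi'=\kappa/\tau$ and $|(\chi_0-\chi)\nu|\le C\tau^{-1}(\ep/\rho)^{1/2}$. From (\ref{Escape}), (\ref{Square}) and (\ref{Ends}) we get
\[
 \tau\ep\dot\lambda\ge2\int\kappa\widetilde\sT-o(1).
\]
Hence $\int\kappa\widetilde\sT\to0$. If $b=0$, then $\widetilde\sT=\sT$, so $\int\chi_0\sT\to0$ and (1) is proved.

Let $b\ne0$. For $\pm t\ge\ep$ we have $Y/t=(c_\pm^2+O(\ep/|t|))\sM$. Thus (\ref{Derivs}) and (\ref{Yprime}) give
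\[
 \widetilde\sT+\sP-\Big(\lambda-\frac{n^2c_\pm^2}{4}\Big)\sM
 =\Big(\sF+\frac n2Y\Big)'+O\Big(\frac{\ep\sM}{|t|}\Big).
\]
Integrate against $\kappa$ over $\pm t>0$, and use (\ref{Vanish}) and (\ref{Ends}). For both signs we obtain
\[
 \Big(\lambda_0-\frac{n^2c_\pm^2}{4}\Big)\int_{\pm t>0}\kappa\sM\to0 .
\]
The sum of the two integrals tends to $1$, and (3) follows.
\end{proof}

\begin{remk}
For the hyperbolic collar of Example \ref{Example}, the substitution (\ref{Liouville}) turns $L$ into $-\partial_y^2+\frac14+\frac14\cosh^{-2}y$. This operator has no eigenvalues. So each branch tends either to $1/4$ or to an $L^2$-eigenvalue of the cusped surface. We claim no priority for this much-studied special case.
\end{remk}

\appendix

\section{On the mass of scars}\label{AppScar}

Let $J=[x_-,x_+]$, let $A\ge1$, and let $V$ be a real function with $\|V\|_{C^2(J)}\le A$. Suppose that $V\ge1/A$ within distance $1/A$ of $x_\pm$. Suppose also that, for some $x_0$, the function $\max\{V,0\}$ is nonincreasing on $[x_-,x_0]$ and nondecreasing on $[x_0,x_+]$. In this appendix a prime denotes $\partial_x$, integrals are taken with respect to $dx$, and constants depend only on $A$ and $J$.

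\begin{lem}\label{Scar}
For small $\hbar>0$, every nonzero real solution of $\hbar^2u''+Vu=0$ satisfies
\[
 \int_Ju^2\le C\int_J|V|^{-15/16}\cdot\int_J\hbar^2(u')^2 .
\]
\end{lem}

\begin{proof}
Normalize $u$ so that $\int_J\hbar^2(u')^2=1$, and put $\Pi=\int_J|V|^{-5/6}$. Then $\Pi\ge c$, and H\"older's inequality gives $\Pi^{9/8}\le C\int_J|V|^{-15/16}$. So we may assume that $\Pi<\infty$, and it is enough to prove that $\int_Ju^2\le C\Pi^{9/8}$.

Let $e=\hbar^2(u')^2+Vu^2$, so that $e'=V'u^2$. Test the equation against $\zeta^2u$, where $\zeta$ is a cutoff supported within $1/A$ of an endpoint. This gives $\int\zeta^2u^2\le C$. Hence $e\le C$ at some point within $1/A$ of each endpoint.

\emph{The region $V\ge\omega_1:=(A\hbar)^{2/3}$.} This set is a union of at most two intervals, each containing one of the points just found. Consider the classical WKB invariant
\[
 \tilde e=\frac{e}{\sqrt V}+\hbar^2\varphi\,uu',\qquad \varphi=\frac{V'}{2V^{3/2}} .
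\]
It satisfies $\tilde e\,'=\hbar^2\varphi'uu'$. We have $\hbar^2|uu'|\le\hbar e/(2\sqrt V)$ and $\hbar|\varphi|\le1/2$. Thus $\tilde e\asymp e/\sqrt V$ and $|\tilde e\,'|\le C\hbar|\varphi'|\,\tilde e$. Because $V$ is monotone on each side of $x_0$ in this region,
\[
 \hbar\int|\varphi'|\le C\hbar\int\big(V^{-3/2}+|V'|V^{-5/2}\big)\le C\hbar\,\omega_1^{-3/2}\le C .
\]
Gronwall's inequality gives $e\le C\sqrt V$. Hence $u^2\le CV^{-1/2}$, and this region contributes at most $C\Pi$ to $\int u^2$.

\emph{The region $0<V\le\omega_1$.} Since $e'=V'u^2$, the function $e$ does not decrease as one moves outward to the point where $V$ reaches $\omega_1$. So $e\le e_1:=C\hbar^{1/3}$ here. Define $\omega$ by
\[
 \Pi\,\omega^{4/3}=\hbar .
\]
Then $\omega\le\omega_1$ for small $\hbar$, and the set $\{|V|\le\omega\}$ has measure at most $\Pi\omega^{5/6}=\hbar\omega^{-1/2}$.

Where $\omega\le V\le\omega_1$ we have $u^2\le e_1/V\le e_1\omega^{-1/6}V^{-5/6}$. A point with $0<V<\omega$ is joined to a point with $V=\omega$ by an interval of length at most $\hbar\omega^{-1/2}$, on which $\hbar|u'|\le\sqrt{e_1}$. At such a point, therefore,
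\begin{equation}\label{Sup}
 u^2\le4e_1/\omega .
\end{equation}

\emph{The region $V\le0$.} If it is not empty, this set is an interval $J_0$, and $u^2$ is convex on it. By continuity, (\ref{Sup}) and $\hbar|u'|\le\sqrt{e_1}$ hold at its endpoints. So (\ref{Sup}) holds throughout $J_0$, and
\[
 \int_{J_0}|V|u^2\le\big[\hbar^2uu'\big]_{\partial J_0}\le4\hbar e_1\omega^{-1/2}.
\]

Each of the three sets $\{V\le-\omega\}$, $\{|V|\le\omega\}$ and $\{\omega\le V\le\omega_1\}$ thus contributes to $\int u^2$ at most
\[
 4e_1\Pi\,\omega^{-1/6}=C\hbar^{1/3-1/8}\,\Pi^{9/8}.
\]
This proves the lemma.
\end{proof}

\end{document}
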